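\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Inf}{\mathsf{I}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}

\title{An exact criterion for ensemble inequivalence and absence of\\ phase separation in sparse long-range networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations indicate that the Blume-Capel model has inequivalent statistical ensembles on random networks of bounded degree whose links are drawn with probability proportional to $1/r^\delta$. We prove this for every degree $k\geq3$ and dimension $d$. The ensembles differ at an energy if and only if $\delta<d$ and that energy lies inside the latent-heat interval of a first-order transition. The result follows from a criterion valid on every asymptotically regular, locally tree-like network: the free-energy cost of an intermediate energy is bounded above and below by constant multiples of the smallest cut that separates the two phases in about the required proportions. Ensemble inequivalence is therefore equivalent to a precise form of {\it non-additivity}. On the way, we prove that the Bethe free energy is exact for all ferromagnets with ordered finite spins on locally tree-like networks of bounded degree.
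\end{abstract}

\section{Introduction}

A system with short-range forces crosses a first-order transition by separating into two phases. The interface has a negligible cost, so the entropy is a concave function of the energy. Long-range forces can obstruct this mechanism. The entropy then falls below its concave envelope, the canonical and microcanonical ensembles disagree, and the specific heat can be negative~\cite{rev,EHT}. The mean-field Blume-Capel (BC) model is a standard example~\cite{BMR}.

Sparse networks offer a setting for this effect in which the coupling needs no rescaling with the system size. Barr\'e and Gon\c{c}alves~\cite{BG} obtained a non-concave entropy for the Potts model on random regular graphs by the non-rigorous cavity method. Chakhmakhchyan, Teles and Ruffo~\cite{CTR} considered Long-Range Random Networks (LRRNs)~\cite{Leuzzi,Daqing}, where the probability of a link decays with its length as $1/r^\delta$. They simulated the BC model in one dimension, with degree four and up to $900$ spins. They observed a negative specific heat for $\delta<1$ but not for $\delta=1.3$, and attributed it to the non-additivity of the energy.

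Rigorous work on locally tree-like graphs has proceeded model by model. The Bethe free energy is known to be exact for the Ising model~\cite{DM}, and for the Potts and random-cluster models in the regular case~\cite{DMSS,BBC,CH}. It is expected to be exact for ferromagnets in general (see~\cite{BDS}), and Ruozzi~\cite{Ruozzi} proved the corresponding lower bound on the partition function. The results closest to ours concern the Potts and random-cluster models at their first-order transition. On random regular graphs and on expanders, a typical configuration belongs to a single phase~\cite{GSVY,HJP,DZ}, and a recent preprint establishes exponential concentration on the two pure phases~\cite{RC}. These results do not cover the BC model. Nor do they settle the geometry of LRRNs, which are grown by a sequential rule.

In this paper, we prove a necessary and sufficient condition for ensemble inequivalence and apply it to LRRNs. We first supply the upper bound that matches Ruozzi's, for general ferromagnets on arbitrary tree-like networks of bounded degree (section~\ref{s3}). We then compare the entropy deficit of the BC model with the minimal cut of the network, linearly and in both directions (section~\ref{s4}). Finally, we show that LRRNs have no small macroscopic cut precisely when $\delta<d$ (section~\ref{s5}). The findings of~\cite{CTR} on inequivalence thereby become theorems. They are also extended to all degrees and dimensions, to the whole latent-heat interval, and to the marginal exponent $\delta=d$.

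\section{The Blume-Capel model on sparse long-range networks}\label{s2}

Consider a network with $N$ nodes of degrees $k_i\leq k$, where $k\geq3$ is fixed. The BC Hamiltonian is
\begin{equation}\label{ham}
\Ham=-\frac1k\sum_{ij}S_iS_j+\Delta\sum_iS_i^2,\qquad S_i\in\{-1,0,1\},\quad \Delta>0,
\end{equation}
where $ij$ runs over the links. This is the normalization of~\cite{CTR} with $J=1$.

To build an LRRN, place $N=L^d$ nodes on a periodic cubic lattice and let $r_{ij}$ be their distance in the maximum norm. For $i\ne j$ put $w_{ij}\propto r_{ij}^{-\delta}$, with $\delta\geq0$ and $\sum_jw_{ij}=1$. At each step, independently, the ordered pair $(i,j)$ is {\it proposed} with probability $w_{ij}/N$. It becomes a link if both nodes are {\it unsaturated}, that is, have fewer than $k$ links. After $t_NN$ steps, multiple links are merged. This is the rule of~\cite{CTR}, where $d=1$ and $t_N\leq10^3$. We let $t_N\to\infty$ at an arbitrary rate, and return to fixed $t_N$ in section~\ref{s5}. ``With high probability'' (w.h.p.) means with probability tending to one as $N\to\infty$.

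The two ensembles are described by
\[
\varphi_N(\beta)=\frac1N\log\sum_Se^{-\beta\Ham(S)},\qquad
s_N(e,\eta)=\frac1N\log\#\{S:|\Ham(S)/N-e|\leq\eta\},
\]
and the canonical entropy is $s_N^{\rm can}(e)=\inf_{\beta\geq0}[\beta e+\varphi_N(\beta)]$. We consider energies $e$ below the infinite-temperature value $2\Delta/3$ and above the ground-state energy per node by a fixed amount. The minimizing $\beta$ is then bounded, so $s_N(e,\eta)\leq s_N^{\rm can}(e)+O(\eta)$. The ensembles are {\it equivalent at $e$} if, for every $\epsilon>0$ and all small $\eta$, these entropies differ by less than $\epsilon$ for large $N$ (w.h.p., if the network is random).

For a probability distribution $\pi$ of two spins $(\sigma,\sigma')$, with marginals $\pi_1$ and $\pi_2$, define
\begin{equation}\label{W}
\begin{split}
e(\pi)&=\tfrac12\avg{-\sigma\sigma'+\Delta(\sigma^2+\sigma'^2)}_\pi,\\
W(\pi)&=\tfrac k2\Ent(\pi)-\tfrac{k-1}2[\Ent(\pi_1)+\Ent(\pi_2)]-\beta e(\pi),\qquad \Phi(\beta)=\max_\pi W(\pi),
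\end{split}
\end{equation}
where $\Ent$ is the Shannon entropy. A {\it first-order transition} is a point $\beta_c>0$ at which $e_-=-\Phi'(\beta_c+)$ is smaller than $e_+=-\Phi'(\beta_c-)$. We call $(e_-,e_+)$ its latent-heat interval.

\begin{theorem}\label{main}
Consider the BC model on an LRRN with $k\geq3$ and $d\geq1$.
\begin{enumerate}
\item[(i)] If $\delta\geq d$, the ensembles are equivalent at every energy.
\item[(ii)] If $\delta<d$, then $\varphi_N\to\Phi$ in probability. For each $e$ inside a latent-heat interval there is $c>0$ such that, for all small $\eta$, w.h.p.\ $s_N(e,\eta)\leq s_N^{\rm can}(e)-c$. At all other energies the ensembles are equivalent.
\item[(iii)] Let $\Delta_t<1/2$ be the tricritical value given by~\eqref{tri}. A first-order transition exists for every $\Delta\in(\Delta_t,1/2)$, with at most countably many exceptions. For $k=4$ one has $\Delta_t\approx0.4747$, and the value $\Delta=0.485$ simulated in~\cite{CTR} is not an exception.
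\end{enumerate}
\end{theorem}

Most of the proof applies to deterministic networks. Let $N_R$ be the number of nodes whose ball of radius $R$, in the graph distance, contains a cycle. A sequence of networks is {\it tree-like} if $N_R=o(N)$ for every $R$. It is {\it asymptotically regular} if $\sum_i(k-k_i)=o(N)$. Below, $C$ and $c$ denote positive constants independent of $N$.

\section{Canonical ensemble on tree-like networks}\label{s3}

\subsection{Exactness of the Bethe free energy}

By a {\it ferromagnet} we mean a measure
\[
\mu(S)=Z^{-1}\exp\Big[\sum_iu_i(S_i)+\sum_{ij}u_{ij}(S_i,S_j)\Big]
\]
on spins that take $q$ consecutive integer values, with uniformly bounded potentials and supermodular $u_{ij}$. The last condition means that $u_{ij}(\sigma+1,\sigma')-u_{ij}(\sigma,\sigma')$ is non-decreasing in $\sigma'$. This class contains the BC and random-field Ising models. It obeys the FKG and Holley inequalities~\cite{FKG,Holley}. Namely, given any set of spins, increasing functions are positively correlated, and their expectations increase with the given values.

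For one- and two-spin distributions $b_i,b_{ij}$ such that $b_{ij}$ has marginals $b_i,b_j$, put
\[
\Ent_B(b)=\sum_{ij}\Ent(b_{ij})-\sum_i(k_i-1)\Ent(b_i),\qquad
\mathcal B(b)=\Ent_B(b)+\sum_i\avg{u_i}_{b_i}+\sum_{ij}\avg{u_{ij}}_{b_{ij}}.
\]
We write $b^\nu$ for the marginals of a measure $\nu$.

\begin{theorem}\label{bethe}
For ferromagnets on any tree-like sequence of networks of bounded degree, $\log Z=\max_b\mathcal B(b)+o(N)$.
\end{theorem}

The upper bound rests on the following lemma. Its proof reveals the spins in stages, as in the percolative entropy bound of Austin and Podder~\cite{AP}, and uses a covariance comparison of Newman's type~\cite{Newman}.

\begin{lemma}\label{ent}
Let $\nu$ be a ferromagnet on a tree-like sequence, possibly conditioned on the values of some spins. If $\Var_\nu(\sum_iS_i)\leq\chi N$ with $\chi$ fixed, then $\Ent(\nu)\leq\Ent_B(b^\nu)+o(N)$.
\end{lemma}

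\begin{proof}
We first bound the conditional mutual information. For any sets of nodes $A$ and $B$,
\begin{equation}\label{inf}
\Inf(S_i;S_B\,|\,S_A)\leq C\sum_{j\in B}\Cov(S_i,S_j).
\end{equation}
To see this, condition on $S_A$ and suppose that $S_i$ is not frozen. Each of its values then has probability at least some constant $p_0>0$. Put $f_\sigma=1\{S_i\geq\sigma\}$, $\phi_\sigma=\mathbb E[f_\sigma|S_B]$ and $M_B=\sum_{j\in B}S_j$. The functions $f_\sigma$, $\phi_\sigma$, $S_i-f_\sigma$ and $M_B-\phi_\sigma$ are increasing. Hence
\[
\Var\,\phi_\sigma=\Cov(f_\sigma,\phi_\sigma)\leq\Cov(f_\sigma,M_B)\leq\Cov(S_i,M_B).
\]
Relative entropy is at most the chi-square divergence, so
\[
\Inf(S_i;S_B)\leq p_0^{-1}\sum_\sigma\Var(\phi_\sigma-\phi_{\sigma+1})\leq4qp_0^{-1}\Cov(S_i,M_B).
\]
Now average over $S_A$. The averaged conditional covariance is at most the unconditional one, because $\mathbb E[S_i|S_A]$ and $\mathbb E[M_B|S_A]$ are increasing. This proves~\eqref{inf}.

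Fix $r\geq1$. Colour the nodes greedily with $T(r)=k^{2r+3}$ colours, so that nodes of equal colour are more than $2r+2$ apart. Let $V_t$ be the colour classes, $U_t=V_1\cup\dots\cup V_{t-1}$, and $\Inf_t(B)=\Inf(S_B;S_{V_t}|S_{U_t})$. The chain rule gives
\begin{equation}\label{chain}
\Ent(\nu)\leq\sum_t\sum_{v\in V_t}\Inf_t(v),\qquad
\Ent_B(b^\nu)=\sum_t\Big[\sum_{ij}\Inf_t(ij)-\sum_i(k_i-1)\Inf_t(i)\Big].
\end{equation}
The balls of radius $r+1$ around the nodes $v\in V_t$ are disjoint. When such a ball is a tree, orient its links away from $v$ and use $\Inf_t(ij)\geq\Inf_t(i)$ for each link $i\to j$. A node $i\neq v$ within distance $r$ of $v$ has $k_i-1$ outgoing links, which compensate its negative term in~\eqref{chain}. The centre has $k_v$ outgoing links, which leave a surplus $\Inf_t(v)$. The balls that contain cycles affect only $O(N_{r+1})=o(N)$ bounded terms. Therefore
\begin{equation}\label{far}
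\Ent(\nu)-\Ent_B(b^\nu)\leq k\sum_i\ \sum_{t:\,\dist(i,V_t)>r}\Inf_t(i)+o(N).
\end{equation}

Take $R>r$. For a term of~\eqref{far}, let $B$ consist of the sphere of radius $R$ around $i$ and the nodes of $V_t$ inside it. The Markov property gives $\Inf_t(i)\leq\Inf(S_i;S_B|S_{U_t})$. Put $c_l=N^{-1}\sum_{\dist(i,j)=l}\Cov(S_i,S_j)$, so that $c_l\geq0$ and $\sum_lc_l\leq\chi$. By~\eqref{inf}, the right-hand side of~\eqref{far} is at most
\[
CN\Big[\sum_{r<l<R}c_l+T(r)\,c_R\Big]+o(N),
\]
with $C$ independent of $r$ and $R$.

Define $r_0=1$ and $r_{a+1}=r_a+T(r_a)$, and fix an integer $m$. On one of the first $m$ intervals $(r_a,r_{a+1}]$, the $c_l$ sum to at most $\chi/m$. That interval contains an $R$ with $T(r_a)c_R\leq\chi/m$. With $r=r_a$, the bracket is at most $2\chi/m$. Let $N\to\infty$ and then $m\to\infty$.
\end{proof}

A weak field enforces the hypothesis of the lemma. Let $\mathbf y$ be an assignment of values to some spins, and fix $f_0\in(0,1]$. Multiply $\mu(\cdot|\mathbf y)$ by $\exp(f\sum_iS_i)$ and normalize. The variance of $\sum_iS_i$ is the $f$-derivative of its mean, so it is at most $qN/f_0$ for some $f\in[0,f_0]$. Call the resulting measure $\nu$. Its density with respect to $\mu(\cdot|\mathbf y)$ is at most $e^{qf_0N}$. Since $\Ent(\nu)+\avg{\sum u_i+\sum u_{ij}}_\nu=\log Z-D(\nu\|\mu)$, where $D$ is the relative entropy, lemma~\ref{ent} yields
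\begin{equation}\label{key}
\nu\leq e^{qf_0N}\mu(\cdot|\mathbf y),\qquad
\mathcal B(b^\nu)\geq\log Z+\log\mu(\mathbf y)-qf_0N-o(N).
\end{equation}

\begin{proof}[Proof of theorem~\ref{bethe}]
The upper bound is~\eqref{key} with no spin assigned and $f_0\to0$.

The lower bound $\log Z\geq\max\mathcal B$ is Ruozzi's, and follows from two facts. First, $e^{\max\mathcal B}$ is the limit superior of the $m$th root of the mean partition function of the $m$-fold covers of the network~\cite{Vontobel}. Second, for binary variables with non-negative log-supermodular factors, every $m$-fold cover has partition function at most $Z^m$~\cite{Ruozzi}. To apply the second fact, encode $S_i$ by the binary variables $1\{S_i\geq\sigma\}$ and set each factor to zero on patterns that encode no spin. The admissible patterns form a sublattice, so the factors are log-supermodular.
\end{proof}

We now return to the BC model. Sharing the one-node terms among the links gives
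\begin{equation}\label{sumW}
\mathcal B(b)=\frac2k\sum_{ij}W(b_{ij})+O\Big(\sum_i(k-k_i)\Big).
\end{equation}
The maximizers of $W$ have equal marginals, by the following argument in the spirit of~\cite{GSVY}. Put
\[
n=k-1,\quad K=\beta/k,\quad\lambda=\beta\Delta,\quad\psi(\sigma,\sigma')=e^{K\sigma\sigma'},\quad x_p(\sigma)=p(\sigma)^{n/k}e^{-\lambda\sigma^2/k},
\]
where $p$ is a one-spin distribution. The matrix $\psi$ is positive definite for $\beta>0$. The Gibbs and Cauchy-Schwarz inequalities give
\[
\tfrac2kW(\pi)=\Ent(\pi)+\avg{\log[x_{\pi_1}(\sigma)\psi(\sigma,\sigma')x_{\pi_2}(\sigma')]}_\pi
\leq\log(x_{\pi_1}\!\cdot\psi x_{\pi_2})\leq\max_p\log(x_p\cdot\psi x_p).
\]
Conversely, $\pi\propto x_p(\sigma)\psi(\sigma,\sigma')x_p(\sigma')$ has $\frac2kW(\pi)=\log(x_p\cdot\psi x_p)+\frac{2n}kD(\pi_1\|p)$. At a maximizer of $W$ both inequalities are thus equalities. Hence $\pi$ has this product form, with $\pi_1=\pi_2=p$, and $p$ maximizes $x_p\cdot\psi x_p$. Since $n/k<1$, such a $p$ has no zero entry.

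In particular, we may place the same maximizer on every link in~\eqref{sumW}. Theorem~\ref{bethe} becomes
\begin{equation}\label{free}
\log Z=N\Phi(\beta)+O\Big(\sum_i(k-k_i)\Big)+o(N),
\end{equation}
uniformly for $\beta$ in compact subsets of $(0,\infty)$.

\subsection{Coexisting phases and the tricritical point}

The recursion equations of the BC model on the Bethe lattice, and its tricritical point, are classical (see, e.g.,~\cite{Ananikian}). We need a global classification of the maximizers of $W$, which we now derive. Let $Q=\avg{\sigma^2}_\pi$.

\begin{lemma}\label{phases}
Let $K_t>\operatorname{artanh}(1/n)$ and $\Delta_t$ be defined by
\begin{equation}\label{tri}
\frac1{n-\kappa}-\frac{\tau}{n-\tau}=\frac3{2k},\qquad
e^{kK\Delta_t}=\frac{2(n\sinh K-\cosh K)}{(1-\tau/n)^{n}}\qquad\text{at }K=K_t,
\end{equation}
where $\kappa=\coth K$ and $\tau=\tanh(K/2)$. Up to spin reversal, the maximizer of $W$ is unique, except on an analytic curve $\Delta=\Delta^*(K)$, $K>K_t$. On this curve there are two maximizers, one paramagnetic and one ferromagnetic, with $Q_p<Q_f$. Moreover, $\Delta^*(K_t+)=\Delta_t<1/2$ and $\liminf_{K\to\infty}\Delta^*(K)\geq1/2$.
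\end{lemma}

\begin{proof}
A maximizer has the form $\pi\propto x(\sigma)\psi(\sigma,\sigma')x(\sigma')$ with $x\propto e^{-\lambda\sigma^2}(\psi x)^n$. Conversely, every positive solution of this equation gives a stationary point of $W$. Write $x(0)=v>0$ and $x(\pm1)=(1\pm m)/2$, with $m=\tanh nh$ and $h\geq0$. The equation becomes
\begin{equation}\label{fix}
(v+\cosh K)\tanh h=m\sinh K,\qquad
e^\lambda=2v\Big(\frac{v+\cosh K}{v+1}\Big)^n\frac{\cosh nh}{\cosh^nh},
\end{equation}
and $Q/(1-Q)=(v+\cosh K+m^2\sinh K)/[v(v+1)]$. We fix $K$ and regard $\lambda$ as a function of the solution.

On the paramagnetic branch $h=0$, we have $\avg{\sigma\sigma'}=Q\varrho$ with $\varrho=\sinh K/(v+\cosh K)$. Multiplying $\pi$ by $1+\epsilon(\sigma+\sigma')$ changes $W$ by $\frac12\epsilon^2Q(1+\varrho)(n\varrho-1)+O(\epsilon^3)$. A maximizer must therefore satisfy $v\geq v_*=n\sinh K-\cosh K$. In that range
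\[
\frac{d\lambda}{dv}=\frac1v-\frac{n(\cosh K-1)}{(v+1)(v+\cosh K)}>0.
\]

On the ferromagnetic branch $h>0$, we have $v=(g-\kappa)\sinh K$, where $g=\tanh nh/\tanh h$ decreases from $n$ to $1$. This branch exists when $\kappa<n$, and it runs from $v=v_*$ to $v=0$. All candidate maximizers thus lie on a single curve, along which $Q$ increases from $0$ to $1$ and $\lambda(Q)$ goes from $+\infty$ to $-\infty$. Let $V(Q)$ be the value of $W+\lambda Q$ on this curve. Stationarity gives $V'(Q)=\lambda(Q)$, and
\begin{equation}\label{maxw}
\Phi=\max_Q\,[V(Q)-\beta\Delta Q].
\end{equation}

It remains to find the shape of $\lambda(Q)$ on the ferromagnetic branch. Differentiating~\eqref{fix} gives
\begin{equation}\label{slope}
\frac{d\lambda}{dg}=\frac1{g-\kappa}-\frac{n\tau}{g(g-\tau)}-\frac1{gY}
=\frac1{g(g-\tau)}\Big[\frac{g-\tau}{g-\kappa}\,\frac{\kappa-\gamma}{Y}-n\tau\Big],
\end{equation}
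where
\begin{align*}
Y&=\frac{\sinh2nh-n\sinh2h}{2n\sinh h\,\sinh nh\,\sinh(n-1)h}=\frac2n\sum_{j=2}^n\frac{\sinh jh}{\sinh nh}\,\frac{\sinh(j-1)h}{\sinh(n-1)h},\\
\gamma&=g(1-Y)=\frac{\coth h}n\,\frac d{dh}\log\frac{\sinh(n-1)h}{\sinh h}=\frac1n\sum_{j=1}^{n-2}\frac{\cosh^2h}{\cosh^2h-\cos^2\frac{\pi j}{n-1}}.
\end{align*}
The first sum comes from $\sinh2nh=2\sinh h\sum_{j=1}^n\cosh(2j-1)h$. The second comes from $\sinh(n-1)h/\sinh h\propto\prod_{j=1}^{n-2}(\cosh h-\cos\frac{\pi j}{n-1})$. The sums show that $Y$ and $\gamma$ are non-increasing in $h$. Since $\tau<1<\kappa$, the first term in the bracket of~\eqref{slope} is strictly increasing in $h$ once it is positive. It diverges as $g\to\kappa$. Hence $\lambda'(Q)$ changes sign at most once on this branch, from positive to negative.

At $h=0$ we have $d\lambda/dg=1/(n-\kappa)-\tau/(n-\tau)-3/(2k)$. This decreases strictly with $K$, from $+\infty$ to a negative limit, and vanishes at $K_t$. For $K\leq K_t$ the function $\lambda(Q)$ is strictly decreasing, and the maximizer in~\eqref{maxw} is unique. For $K>K_t$ it decreases, increases and decreases again. The equal-area rule then gives exactly one value of $\Delta$ with two maximizers. They lie in the interiors of the two decreasing parts, which we call {\it stable}. There $\lambda'\neq0$, so $\Delta^*$ is analytic by the implicit function theorem. The increasing part shrinks to a point as $K\downarrow K_t$, which gives $\Delta^*(K_t+)=\Delta_t$.

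A paramagnetic maximizer has $\varrho\leq1/2$, so its energy is at least $\min(0,\Delta-1/4)$. For $\Delta<1/2$ this exceeds the energy $\Delta-1/2$ of the aligned state. The maximizer is then ferromagnetic at all large $\beta$, which proves $\liminf\Delta^*\geq1/2$.

Finally,~\eqref{tri} gives $\Delta_t\approx0.482$ for $k=3$ and $\Delta_t\approx0.4747$ for $k=4$. For $n\geq4$, with $y=e^{-K_t}$,
\[
e^{kK_t(\Delta_t-1/2)}=\big[(n-1-(n+1)y^2)\,y^{(n-2)/2}\big]\,\big[(1-\tau/n)^{-n}y^{1/2}\big].
\]
The second bracket is at most $(1-\tau/2)^{-2}\sqrt{(1-\tau)/(1+\tau)}\leq16/(9\sqrt3)<1.03$. Maximizing the first over $y$, and using $\log(a/b)\geq2(a-b)/(a+b)$ for $a\geq b>0$, bounds it by
\[
4\Big(\frac{n-1}{n+2}\Big)^{\frac{n+2}4}\Big(\frac{n-2}{n+1}\Big)^{\frac{n-2}4}\leq4\exp\Big(-\frac{6(n^2-1)}{4n^2-1}\Big)<0.96 .
\]
Hence $\Delta_t<1/2$.
\end{proof}

The one-sided derivatives of $-\Phi$ are the extreme energies of the maximizers. The first-order transitions are therefore the points of the curve $\Delta^*$ at which $e_p\neq e_f$. Differentiating the equality of the two maxima gives the Clausius-Clapeyron relation
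\[
e_p-e_f=\beta(Q_f-Q_p)\,d\Delta^*/d\beta .
\]
The analytic function $\Delta^*$ takes every value in $(\Delta_t,1/2)$ and has at most countably many critical values. This proves the first assertion of theorem~\ref{main}(iii).

For $k=4$ and $\Delta=0.485$ we verify the latent heat by direct substitution. On the ferromagnetic branch, $\cosh3h/\cosh^3h=8/(3g-1)$ and $m^2=g^2(3-g)/(3g-1)$. On both branches, with $z=v^2+2v+\cosh K+m^2\sinh K$,
\[
e^{-W}=\frac{vz}{(v+1)^3},\qquad \mathcal D:=Q-\avg{\sigma\sigma'}=\frac{v+e^{-K}(1-m^2)}z .
\]
On the stable parts, $\lambda$ and $e^{-W}$ increase with $v$. We seek the solutions $v_p,v_f$ of $\lambda=1.94K$ for $15/4\leq e^K\leq4$.

At $v=1$ the ferromagnetic branch has $e^\lambda=(e^K+1)^6(e^K-1)/[8e^{3K}(e^K+2)]$. Here $\lambda-1.94K$ increases with $K$ and is positive at $e^K=15/4$, so $v_f<1$. At $v=4.1$ on the paramagnetic branch, $\lambda-1.94K$ decreases with $K$ and is positive at $e^K=4$, so $3<v_*\leq v_p<4.1$. The same formulas give the following rounded values.
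\begin{center}
\begin{tabular}{cclccc}
$e^K$&$e^{1.94K}$&branch&$v$&$e^\lambda$&$e^{-W}$\\\hline
$15/4$&12.990&paramagnetic&3.6&13.048&0.8199\\
$15/4$&12.990&ferromagnetic&0.95&12.958&0.8209\\
$4$&14.723&paramagnetic&4&14.706&0.8360\\
$4$&14.723&ferromagnetic&0.735&14.730&0.8351
\end{tabular}
\end{center}
Both ferromagnetic rows lie on the stable part, because $\lambda$ is larger at $v=1$. By monotonicity, the maximizer is paramagnetic at $e^K=15/4$ and ferromagnetic at $e^K=4$. The phases thus coexist in between, at a temperature $0.18<1/\beta_c<0.19$. There $v_f<1$ implies $m^2>0.9$, so
\[
\mathcal D_f<\frac{1.027}{6.57}<0.16<\frac{4.35}{27.135}\leq\mathcal D_p .
\]
Since $e=\mathcal D/2-(1/2-\Delta)Q$ and $Q_f>Q_p$, we obtain $e_f<e_p$. This completes the proof of theorem~\ref{main}(iii).

\section{A criterion for ensemble inequivalence}\label{s4}

Let $\mu$ be the canonical measure at a first-order transition $\beta_c$, and let $\ell=e_+-e_-$. We parametrize the latent-heat interval by $e_\theta=\theta e_-+(1-\theta)e_+$, with $0\leq\theta\leq1$. Let $\partial A$ be the set of links that leave a set of nodes $A$. The two quantities to be compared are
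\[
F_N(\theta,\eta)=-\frac1N\log\mu\Big(\Big|\frac\Ham N-e_\theta\Big|\leq\eta\ell\Big),\qquad
\Gamma_N(\theta,\eta)=\min\Big\{\frac{|\partial A|}N:\Big|\frac{|A|}N-\theta\Big|\leq\eta\Big\}.
\]
The first is the free-energy cost of an intermediate energy. The second is, up to the factor $k$, the least surface energy per node of a partition of the network. We write $\Gamma_N(\theta)$ for the minimum over sets with $|A|=\lfloor\theta N\rfloor$.

\begin{theorem}\label{crit}
On any tree-like, asymptotically regular sequence of networks,
\begin{equation}\label{two}
C^{-1}\,\Gamma_N(\theta,2\eta)-o(1)\leq F_N(\theta,\eta)\leq C\,\Gamma_N(\theta,\eta/2)+o(1),
\end{equation}
where $C$ depends only on $k,\Delta,\beta_c$ and $\eta>0$. The ensembles are equivalent at $e_\theta$ if and only if $\Gamma_N(\theta)\to0$. They are equivalent at every energy outside the latent-heat intervals.
\end{theorem}

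The difficulty in the lower bound is that fixing the energy destroys the FKG property. We therefore fix the energy indirectly, by freezing a sparse random sample of spins. Such pinning is a familiar device in random inference problems~\cite{Montanari}. Hadas and Peled~\cite{HP} use a sparse exposure to bound interface costs in the hard-core model.

\begin{proof}
Put $\xi=\eta\ell/8$. Both $\Gamma_N$ and $F_N$ are bounded. For $F_N$ this holds because the energy window is non-empty for large $N$ and every configuration has probability at least $e^{-CN}$.

{\it Lower bound.} Suppose that $F_N(\theta,\eta)\leq\rho$ along a subsequence, with $\rho>0$ fixed. It suffices to show that $\Gamma_N(\theta,2\eta)\leq C\rho+o(1)$ along it, and we may assume that $\rho$ is small.

Write $\Ham=\sum_{ij}h_{ij}+o(N)$, with $h_{ij}=[-S_iS_j+\Delta(S_i^2+S_j^2)]/k$. Select each link independently with probability $\epsilon$, and let $\widehat\Ham$ be the sum of $h_{ij}/\epsilon$ over the selected links. Let $\mathcal E$ be the event $|\widehat\Ham-\Ham|>\xi N$. For each configuration, Bernstein's inequality bounds the probability of $\mathcal E$ by $2e^{-c_1\epsilon N}$, with $c_1$ independent of $\epsilon$. Take $\epsilon=4\rho/c_1$. By Markov's inequality we can fix a selection of at most $\epsilon kN$ links for which $\mu(\mathcal E)\leq e^{-3\rho N}$.

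Let $U$ be the set of ends of the selected links. Then $\widehat\Ham$ depends only on $\mathbf y=S_U$. The assignments with $|\widehat\Ham/N-e_\theta|\leq\eta\ell+\xi$ have total probability at least $e^{-\rho N}-e^{-3\rho N}$. Those with $\mu(\mathbf y)<3^{-|U|}e^{-2\rho N}$ have total probability at most $e^{-2\rho N}$, and so do those with $\mu(\mathcal E|\mathbf y)>e^{-\rho N}$. Hence some $\mathbf y$ satisfies
\[
|\widehat\Ham(\mathbf y)/N-e_\theta|\leq\eta\ell+\xi,\qquad\mu(\mathbf y)\geq e^{-C\rho N},\qquad\mu(\mathcal E|\mathbf y)\leq e^{-\rho N}.
\]
Apply~\eqref{key} with this $\mathbf y$ and $f_0=\rho/6$. The resulting measure has $\nu(\mathcal E)\leq e^{-\rho N/2}$. Together with~\eqref{sumW} and~\eqref{free}, this gives
\begin{equation}\label{nu}
|\avg{\Ham}_\nu/N-e_\theta|\leq\eta\ell+2\xi+o(1),\qquad
\sum_{ij}[\Phi(\beta_c)-W(b^\nu_{ij})]\leq C\rho N+o(N).
\end{equation}

By lemma~\ref{phases}, $W$ has three maximizers, two of which are related by spin reversal. Choose a small open neighbourhood of each with the following two properties. The energy $e(\pi)$ stays within $\xi$ of its value at the maximizer. Both $\avg{\sigma^2}$ and $\avg{\sigma'^2}$ stay on the same side of $\bar Q=(Q_p+Q_f)/2$ as at the maximizer. By compactness, $\Phi-W\geq c$ outside these neighbourhoods. Hence~\eqref{nu} allows at most $C\rho N+o(N)$ exceptional links with $b^\nu_{ij}$ outside them.

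Let $A$ be the set of nodes for which $\avg{S_i^2}_\nu$ lies on the same side of $\bar Q$ as in the phase of energy $e_-$. Every link of $\partial A$ is exceptional, so $|\partial A|\leq C\rho N+o(N)$. Furthermore, $\avg{\Ham}_\nu=\frac2k\sum_{ij}e(b^\nu_{ij})+o(N)$ differs from $|A|e_-+(N-|A|)e_+$ by at most $(\xi+C\rho)N+o(N)$. For small $\rho$, the first bound in~\eqref{nu} now gives $||A|/N-\theta|\leq2\eta$, as required.

{\it Upper bound.} Let $A$ attain $\Gamma=\Gamma_N(\theta,\eta/2)$. We may assume that $\Gamma$ is small. Deleting $\partial A$ changes energies and log-probabilities by $O(\Gamma N)$, and makes $A$ and its complement independent. Let $X$ be the energy of $A$ minus $|A|e_-$. Equation~\eqref{free}, applied to the network induced on $A$, gives
\[
\Big|\log\avg{e^{-tX}}-|A|\,[\Phi(\beta_c+t)-\Phi(\beta_c)+te_-]\Big|\leq\epsilon_NN,\qquad0\leq t\leq\beta_c/2 .
\]
Here $\epsilon_N=C\Gamma+o(1)$, and we may assume that $N\epsilon_N\to\infty$. The square bracket is non-negative by convexity, and it is $o(t)$ as $t\downarrow0$. Fix $t_1\in(0,\beta_c/2]$ at which it is at most $t_1\xi/4$. Since $\Gamma$ is small, $\epsilon_N\leq t_1\xi/8$.

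Take $t=2\epsilon_N/\xi\leq t_1/4$, so that $\avg{e^{-tX}}\geq e^{-\epsilon_NN}$. The region $X>\xi N$ contributes at most $e^{-2\epsilon_NN}$ to this average. The region $X<-\xi N$ contributes at most $e^{-(t_1-t)\xi N}\avg{e^{-t_1X}}\leq e^{-3\epsilon_NN}$. On the remaining region $e^{-tX}\leq e^{2\epsilon_NN}$. Therefore $|X|\leq\xi N$ has probability at least $\frac12e^{-3\epsilon_NN}$.

The same argument applies to the complement of $A$, with $e_+$ and negative $t$. When both events occur, $|\Ham/N-e_\theta|\leq\eta\ell/2+2\xi+\Gamma\leq\eta\ell$. This proves~\eqref{two}.

{\it Equivalence.} By~\eqref{free}, $s_N^{\rm can}(e_\theta)\to\Phi(\beta_c)+\beta_ce_\theta$. Therefore
\begin{equation}\label{def}
s_N^{\rm can}(e_\theta)-s_N(e_\theta,\eta\ell)=F_N(\theta,\eta)+O(\eta)+o(1).
\end{equation}
Moving one node changes $|\partial A|$ by at most $k$, so $\Gamma_N(\theta,\eta)=\Gamma_N(\theta)+O(\eta)+o(1)$. If $\Gamma_N(\theta)\to0$, then $\Gamma_N(\theta,\eta/2)\to0$, and~\eqref{two} gives equivalence. If $\Gamma_N(\theta)\geq c$ along a subsequence, then~\eqref{two} gives $F_N(\theta,\eta_1)\geq c'>0$ along it, for some small $\eta_1$. Since $F_N$ increases as $\eta$ decreases, the deficit~\eqref{def} is at least $c'/2$ for all small $\eta$.

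The endpoints $e_\pm$ are covered by $\Gamma_N(0)=\Gamma_N(1)=0$. Any other energy outside the latent-heat intervals equals $-\Phi'(\beta)$ at a point of differentiability. By Chernoff's bound the canonical energy at that $\beta$ concentrates at this value, which gives equivalence.
\end{proof}

Theorem~\ref{crit} forces the caloric curve to bend backwards. When $\Gamma_N(\theta)$ stays positive, the microcanonical entropy touches a line of slope $\beta_c$ at $e_\pm$ and lies strictly below it at $e_\theta$. Its mean slope, which is the mean inverse temperature, is thus smaller than $\beta_c$ on $[e_-,e_\theta]$ and larger than $\beta_c$ on $[e_\theta,e_+]$. The temperature falls as the energy rises, so the specific heat is negative in the sense of finite differences.

The theorem also identifies the relevant kind of non-additivity. In~\cite{CTR} it is measured by the surface energy between two geometric halves of the lattice. An extensive value of that quantity is not sufficient for inequivalence. To see this, interleave $m_N$ independent one-dimensional LRRNs with $\delta=0$, one on each residue class modulo $m_N$, where $m_N\to\infty$ slowly. A number of links of order $N$ joins the two halves. Yet $\Gamma_N(\theta)=O(1/m_N)$, so the ensembles are equivalent at every energy. One must minimize over all partitions, and we do so next.

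\section{Absence of phase separation in long-range random networks}\label{s5}

The sum $\sum_jr_{ij}^{-\delta}$ is of order $L^{d-\delta}$, $\log L$ or $1$ for $\delta<d$, $\delta=d$ or $\delta>d$, respectively. This has three consequences.
\begin{enumerate}
\item[(a)] For $\delta\leq d$, $\max w_{ij}\to0$.
\item[(b)] For $\delta<d$, $w_{ij}\geq c_0/N$ with $c_0>0$. Moreover, the probability that a proposal has $w_{ij}>B/N$ tends to zero as $B\to\infty$, uniformly in $N$.
\item[(c)] For $\delta\geq d$ and any $\epsilon>0$, the probability that a proposal has $r_{ij}>\epsilon L$ tends to zero.
\end{enumerate}

We first show that the construction is nearly complete after $O(N)$ steps. As long as $uN$ nodes are unsaturated, a proposal is accepted with probability at least some $p(u)>0$. For $\delta<d$ this follows from (b). For $\delta\geq d$, divide the lattice into boxes with sides between $R$ and $2R$, where $(2/u)^{1/d}\leq R\leq L$. By Cauchy-Schwarz, at least $u^2NR^d/2$ ordered pairs of distinct unsaturated nodes share a box. For $\delta>d$, one fixed $R$ suffices. For $\delta=d$, we sum over the dyadic values of $R$, using $r^{-d}\geq c\sum_RR^{-d}1\{r\leq2R\}$. The number of scales then cancels the normalization $\log L$.

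At most $kN/2$ proposals can be accepted. So for each $u>0$ there is an $M$ such that, w.h.p., fewer than $uN$ nodes are unsaturated after $MN$ steps. At most $kuN/2$ links are added later.

For $\delta\leq d$, the expected number of cycles of length $j\geq2$ among the first $MN$ proposals is at most $N(2M)^j\max w_{ij}=o(N)$. The case $j=2$ counts multiple links. Since $u$ is arbitrary, the LRRN is tree-like and asymptotically regular, in probability. The results of sections~\ref{s3} and~\ref{s4} apply to it, by passing to almost surely convergent subsequences.

\begin{lemma}\label{exp}
Let $\delta<d$, $k\geq3$ and $0<\theta_0<1/2$. There is $\epsilon>0$ such that, w.h.p., every set with $\theta_0N\leq|A|\leq(1-\theta_0)N$ has $|\partial A|>\epsilon N$.
\end{lemma}

The proof adapts the switching method for random regular graphs (see~\cite{Wormald}). We apply it within short stretches of the construction, where a switch has no effect on the other links.

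\begin{proof}
We keep the multiple links, of which there are only $o(N)$. Choose $M$ for $u=\theta_0/4$, and divide the first $MN$ steps into $\Lambda$ rounds of $\omega N$ steps, where $\omega=M/\Lambda$. Call a proposal {\it isolated} if it shares no node with another proposal of its round. Let $D_a$ be the set of nodes that receive a link from an isolated proposal in round $a$.

We need three estimates. Each rests on a count that changes by a bounded amount when one proposal is changed, and which therefore lies within $o(N)$ of its mean w.h.p.
\begin{itemize}
\item A proposal fails to be isolated with probability at most $4\omega$. We can thus fix $\Lambda\geq2$ so large that all but $\theta_0N/2$ nodes belong to some $D_a$.
\item Let $a\geq2$. A node belongs to $D_1\cap D_a$ if it occurs in exactly two of the $MN$ proposals, in rounds $1$ and $a$, and its two partners each occur only once. By (a), this has probability tending to $4\omega^2e^{-6M}$. We can thus fix $\zeta>0$ such that $|D_1\cap D_a|\geq5\zeta N$ for all $a$, and $2\Lambda\zeta<\theta_0/2$.
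\item Call a pair {\it short} if $w_{ij}>B/N$. By (b), we can fix $B\geq c_0$ such that at most $\zeta N/4$ of the $MN$ proposals are short.
\end{itemize}

Fix a round $a$. Condition on the set $D_a$, on the steps at which its isolated links are created, and on all the other proposals. Every ordered pairing of $D_a$ over these steps is compatible with this information, and all pairings give the same degrees at the end of the round. Hence the network $G_0$ formed by all the other links is fixed, and the pairing has probability proportional to the product of its $w_{ij}$.

Take a set $A$ with at least $2\zeta N$ nodes of $D_a$ on each side. Let $P_m$ be the conditional probability that exactly $m$ pairs cross the cut and that at most $\zeta N/4$ of the others are short. For $m\leq\zeta N/2$, each side then contains at least $\zeta N/2$ pairs that are not short. Choose one such pair on each side and exchange their second entries. This gives $m+2$ crossing pairs and multiplies the weight by at least $(c_0/B)^2$. Each resulting pairing arises in at most $(m+2)^2$ ways. Therefore
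\[
P_m\leq\Big(\frac{2B(m+2)}{c_0\zeta N}\Big)^2P_{m+2}.
\]
With $\alpha=c_0\zeta/(4B)$, we have $P_m\leq P_{m+2}/4$ whenever $m+2\leq\alpha N$. Iterating gives $\sum_{m\leq\alpha N/2}P_m\leq e^{-\alpha N/4}$ for large $N$.

Only a few sets $A$ need to be considered. The network $G_0$ arises from a tree-like, asymptotically regular network by deleting a matching. Around all but $o(N)$ nodes, it is therefore a tree with degrees at least $k-1\geq2$ up to any fixed distance. Hence it has $o(N)$ components, in probability. A set is determined by its boundary in $G_0$ and by one bit per component. The number of sets with at most $\epsilon N$ boundary links in $G_0$ is thus at most
\[
2^{o(N)}\sum_{j\leq\epsilon N}\binom{\lfloor kN/2\rfloor}{j}\leq e^{\alpha N/8},
\]
provided that $\epsilon\leq\alpha/2$ is small enough.

By a union bound, w.h.p.\ every $A$ with $|\partial A|\leq\epsilon N$ has, for each $a$, fewer than $2\zeta N$ nodes of $D_a$ on one of its two sides. Replacing $A$ by its complement if necessary, assume that $|A\cap D_1|<2\zeta N$. Then at least $3\zeta N$ nodes of each $D_a$ lie outside $A$, so $|A\cap D_a|<2\zeta N$ for all $a$. Hence $|A|<2\Lambda\zeta N+\theta_0N/2<\theta_0N$.
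\end{proof}

\begin{proof}[Proof of theorem~\ref{main}(i) and (ii)]
For $\delta<d$, lemma~\ref{exp} bounds $\Gamma_N(\theta)$ away from zero for every $\theta\in(0,1)$. Part (ii) then follows from~\eqref{free}, theorem~\ref{crit} and~\eqref{def}.

For $\delta\geq d$, divide the lattice into $m^d$ nearly equal boxes, with $m$ fixed. By (c), only $o(N)$ of the first $MN$ proposals join different boxes. At most $kuN/2$ links are added later, with $u$ arbitrarily small. Deleting the links between boxes thus changes $\Ham$ by $o(N)$, uniformly in the spins.

In the resulting system, choose $\beta_N$ so that the canonical mean energy is $Ne$. This $\beta_N$ is positive and bounded. The boxes are independent, so the energy has variance at most $CN^2/m^d$. By Chebyshev's inequality, it lies within $CNm^{-d/2}$ of $Ne$ with probability at least $1/2$. For $m$ large enough in terms of $\eta$, this gives
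\[
s_N(e,\eta)\geq\beta_Ne+\varphi_N(\beta_N)-Cm^{-d/2}-o(1)\geq s_N^{\rm can}(e)-Cm^{-d/2}-o(1).
\]
Letting $m\to\infty$ proves (i).
\end{proof}

Stopping the construction after $MN$ steps changes $\Ham$ by at most $uN/2$, where $u\to0$ as $M\to\infty$. For $\delta<d$, the non-concavity of the entropy therefore persists for every sufficiently large fixed $M$.

\section{Conclusion}

For the BC model on tree-like, asymptotically regular networks, we have shown that a latent heat produces ensemble inequivalence exactly when the network has no cut of sub-extensive size in the required proportions. The canonical free energy is the same on all these networks, so the difference between them appears only in the microcanonical entropy. On LRRNs the ensembles differ throughout the latent-heat interval for $\delta<d$, and agree at all energies for $\delta\geq d$. The main tool, the exactness of the Bethe free energy, holds for general ferromagnets with ordered finite spins and requires neither regularity nor expansion.

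Several questions remain open. We have not computed the entropy inside the latent-heat interval, so our results do not distinguish a smooth branch of negative specific heat from a downward jump of the temperature. We have not shown that the countable exceptional set in theorem~\ref{main}(iii) is empty, nor that the particular cut-off $M=10^3$ is large enough. Finally, the absence of quasi-stationary states reported in~\cite{CTR} is a dynamical statement, which our equilibrium arguments do not address.

\end{document}
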